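# Binary (2,1)-separating codes of rate 0.2135

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for large $n$ the binary Hamming space of dimension $n$ contains at least $2^{0.2135n}$ points, no three of which are on a line. The classical probabilistic exponent is $0.207518\ldots$, and Randriambololona's algebraic-geometry construction gives $0.207565\ldots$. We rotate the cube at random, keep the vertices that land near a product of ten-point configurations in $\mathbb R^4$, and then apply the deletion method.

## 1. Introduction

Let $d$ be the Hamming distance on $\{\pm1\}^n$. A triple $(x,y,z)$ of distinct points is *collinear* if $d(x,z)=d(x,y)+d(y,z)$. A set with no collinear triple is *(2,1)-separating*. Such sets are also known as binary 2-frameproof codes, general position sets in the hypercube, and acute subsets of the cube (see [R16]). Let $M(n)$ be their maximum size, and put
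$$\rho=\limsup_{n\to\infty}\frac{\log_2M(n)}{n}.$$

### Previous results

The classical bounds (see Erdős–Füredi [EF] and Körner [K]) are
$$0.207518\ldots=1-\tfrac12\log_23\le\rho\le\tfrac12 .$$
Bevan [B] and Ackerman–Ben-Zwi [AB] improved the lower bound on $M(n)$ by subexponential factors. Randriambololona [R13], building on work of Cohen–Schaathun and Xing, proved
$$\rho\ge\tfrac3{50}\log_211=0.207565\ldots.$$
This is the best proved bound that I know to be stated in the literature.

Slightly more follows from known results. Concatenation with the shortened Nordstrom–Robinson code, as in [R13], gives
$$\rho\ge \frac{\log_2q}{30}\Bigl(1-\frac1{A(q)}\Bigr)$$
for prime powers $q\le128$ whose Ihara constant satisfies $A(q)>4$. The later bound $A(128)\ge105/11$ of Bassa, Beelen, Garcia and Stichtenoth [BBGS] therefore yields $\rho\ge47/225=0.20888\ldots$. By the Drinfeld–Vlăduţ bound $A(q)\le\sqrt q-1$, this formula cannot reach $0.2108$ for any choice of curves.

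Erdős and Füredi also announced $\rho\ge1/4$ without proof. No proof appears to be known (see [R16, §3]), and we do not reach that value.

### The new result

**Theorem.** *For all sufficiently large $n$ we have $M(n)\ge\frac12e^{0.148n}$. In particular,*
$$\rho\ \ge\ \liminf_{n\to\infty}\frac{\log_2M(n)}n\ \ge\ \frac{0.148}{\ln2}\ >\ 0.2135 .$$

The gain over the probabilistic exponent is about $0.006$, compared with about $0.00005$ in [R13]. Unlike the construction in [R13], ours is not explicit.

### The idea

This paragraph is motivation only. For a typical collinear triple, the vectors $x,-y,z$ have pairwise normalized inner products $-1/3$. After a random rotation, their projections to four coordinates look like Gaussian vectors with these correlations. At three points $p_1,p_2,p_3\in\mathbb R^4$ of squared norm $Q$, the ratio of this joint density to the density of three independent Gaussian vectors is
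$$(27/16)^2\exp\bigl(-\tfrac38(|p_1+p_2+p_3|^2-Q)\bigr).$$
Let the $p_i$ range over the five vertices of a regular simplex and their negatives. Then $|p_1+p_2+p_3|^2\ge Q$, with equality for only 270 of the 1000 triples. For large $Q$ the average ratio is thus close to $0.27\cdot(27/16)^2<0.77$. So forcing many blocks of coordinates to lie near these ten points should make collinear triples exponentially rarer. We can afford such constraints because the usual deletion argument uses only $2^{0.21n}$ of the $2^n$ vertices.

The deletion step is that of [EF]. Combining it with products of a good low-dimensional configuration is an idea used by Harangi [H] for acute sets in Euclidean space. The new step is to transfer a Euclidean saving to the discrete cube by a random rotation. The estimates use standard changes of measure from large deviation theory.

## 2. The construction

Write $H$ for entropy with natural logarithms, $H(a)=H(a,1-a)$, and
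$$J(t)=\tfrac12(t-1-\ln t).$$
Values marked $\approx$ are rounded evaluations of the displayed formulas. Fix the exact parameters
$$\alpha=0.061,\qquad \tau=\frac1{100},\qquad u=\frac{\tau}{1+\tau}=\frac1{101},\qquad Q=\frac{103\cdot403}{5000}=8.3018,$$
and define
$$b=4u+Qu^2\approx0.04041778,$$
$$\lambda=1+\alpha\Bigl(\frac Q{(1+\tau)^2}+4u-4\Bigr)\approx1.254847,$$
$$\Delta=\tfrac12\ln\lambda+\alpha\ln\frac{101^2}{10}\approx0.536094 .$$

Take $v_1,\dots,v_5\in\mathbb R^4$ with $|v_i|^2=Q$ and $\langle v_i,v_j\rangle=-Q/4$ for $i\ne j$. Let $P=\{\pm v_1,\dots,\pm v_5\}$ and $m=\lfloor\alpha n\rfloor$. Using Euclidean distance, put
$$K=P^m\times\mathbb R^{n-4m},\qquad S=\{v\in\mathbb R^n:\operatorname{dist}(v,K)\le\sqrt{bm}+n^{1/4}\}.$$

Let $O$ be a Haar-random orthogonal $n\times n$ matrix. Call $x\in\{\pm1\}^n$ **accepted** if $\sqrt\lambda\,Ox\in S$. The probability $\pi_n$ of this event does not depend on $x$. Since $S=-S$, the point $x$ is accepted if and only if $-x$ is.

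Put
$$w_1=(-1,1,1)^T,\qquad w_2=(1,-1,1)^T,\qquad w_3=(1,1,-1)^T.$$
A triple $(x,y,z)$ of distinct points is collinear exactly when no row of the $n\times3$ matrix $(x,-y,z)$ is constant. Equivalently, every row is one of the $\pm w_i^T$. The **type** of a collinear triple is $r=(r_1,r_2,r_3)$, where $r_i$ is the proportion of rows equal to $\pm w_i^T$. Thus
$$r_1=d(y,z)/n,\qquad r_2=1-d(x,z)/n,\qquad r_3=d(x,y)/n. \tag{1}$$
There are at most $2^ne^{nH(r)}$ collinear triples of type $r$.

We will prove the following three estimates. All $o(1)$ terms are uniform in the points concerned.

**Proposition A.** *For large $n$, $\pi_n\ge e^{-(\Delta+10^{-9})n}$.*

**Proposition B.** *If $d(x,y)=an$ with $0<a\le0.19$ or $0.81\le a<1$, then*
$$H(a)+\Delta+\tfrac1n\ln\Pr[x,y\text{ accepted}]\le0.0085+o(1).$$

**Proposition C.** *If $(x,y,z)$ is collinear of type $r$ and all $r_i\ge0.19$, then*
$$H(r)+3\Delta+\tfrac1n\ln\Pr[x,y,z\text{ accepted}]\le\ln3-0.00838+o(1).$$

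**Proof of the Theorem.** Put $R=0.148$ and $\eta=\ln2-\Delta-R\approx0.009053$. Consider only the $2^{n-1}$ points with first coordinate $1$, so that no two are antipodal. Retain each accepted point independently with probability
$$\vartheta=\frac{e^{Rn}}{2^{n-1}\pi_n}\le2e^{(-\eta+10^{-9})n}<1,$$
where we used Proposition A and took $n$ large. The expected number of retained points is $e^{Rn}$.

Call a pair of distinct points *extreme* if its distance is at most $0.19n$ or at least $0.81n$. There are at most $2^ne^{nH(a)}$ pairs at distance $an$. By Proposition B, the expected number of retained extreme pairs is at most $e^{(E_2+o(1))n}$, where
$$E_2=\ln2-2\eta-\Delta+0.0085+2\cdot10^{-9}=R-\eta+0.0085+2\cdot10^{-9}<R .$$

By (1), a collinear triple containing no extreme pair has all $r_i>0.19$. There are polynomially many types. By Proposition C, the expected number of retained triples of this kind is at most $e^{(E_3+o(1))n}$, where
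$$\begin{aligned}E_3&=\ln2-3\eta-3\Delta+\ln3-0.00838+3\cdot10^{-9}\\&=R+\bigl(0.296-\ln\tfrac43-0.00838\bigr)+3\cdot10^{-9}<R-0.00006 .\end{aligned}$$

Delete one point from each of these pairs and triples. The remaining set is (2,1)-separating and has expected size at least $(1-o(1))e^{Rn}$. ∎

## 3. Gaussian estimates

For $t>0$ and a positive definite $k\times k$ matrix $B$, define
$$Z_t(B)=\frac{e^{kb/(2t)}\,t^{2k}}{\det(B+tI)^2}\sum_{p_1,\dots,p_k\in P}\exp\Bigl(-\frac12\sum_{i,j}\bigl((B+tI)^{-1}\bigr)_{ij}\langle p_i,p_j\rangle\Bigr).$$
For $k=1$, $B=1$ and $t=\tau$, direct substitution gives
$$\zeta:=\ln Z_\tau(1)=\frac b{2\tau}+2\ln u+\ln10-\frac Q{2(1+\tau)}=\ln(10u^2)-\frac{\lambda-1}{2\alpha}.$$
Consequently
$$\Delta=-J(\lambda)-\alpha\zeta. \tag{2}$$

**Proof of Proposition A.** Let $\varphi$ be the standard Gaussian density on $\mathbb R^4$, and let $\varphi_p$ be the density of $N(p/(1+\tau),uI_4)$. Choose $p\in P$ uniformly, and then choose $V$ with density $\varphi_p$. Let $\nu$ be the law of $V$. We have
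$$\mathbb E|V-p|^2=b,\qquad \mathbb E|V|^2=4+(\lambda-1)/\alpha .$$
The relative entropy of $\nu$ with respect to $\varphi$ is
$$D=\mathbb E\ln\frac{\varphi_p(V)}{10\varphi(V)}+\mathbb E\ln\Bigl(1+\sum_{q\ne p}\frac{\varphi_q(V)}{\varphi_p(V)}\Bigr).$$
The first term equals $-\ln(10u^2)-2+\frac12\mathbb E|V|^2=-\zeta$. For the second, use $\ln(1+\sum a_q)\le\sum\sqrt{a_q}$ and $|p-q|^2\ge3Q/2$. These bound it by
$$\max_p\sum_{q\ne p}\int\sqrt{\varphi_p\varphi_q}\le9\exp\Bigl(-\frac{3Q}{16u(1+\tau)^2}\Bigr)<10^{-10}.$$
So $D\le-\zeta+10^{-10}$.

Let $Y$ have law $\nu^{\otimes m}\otimes N(0,1)^{\otimes(n-4m)}$. By Chebyshev's inequality, the following hold together with probability tending to 1:

- $\bigl||Y|^2-\lambda n\bigr|\le n^{2/3}$;
- $\operatorname{dist}(Y,K)^2\le bm+n^{2/3}$;
- the density of this law relative to $N(0,I_n)$, evaluated at $Y$, is at most $e^{mD+n^{2/3}}$.

The first two conditions put $\sqrt{\lambda n}\,Y/|Y|$ within distance $\sqrt{bm}+O(n^{1/6})$ of $K$, and hence in $S$ for large $n$. Thus a standard Gaussian vector $\Gamma\in\mathbb R^n$ satisfies
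$$\Pr\bigl[\sqrt{\lambda n}\,\Gamma/|\Gamma|\in S,\ \ |\Gamma|^2\ge\lambda n-n^{2/3}\bigr]\ge e^{-mD-o(n)}.$$
The direction and length of $\Gamma$ are independent. By the Chernoff bound for $|\Gamma|^2$, the left side is at most $\pi_ne^{-nJ(\lambda)+o(n)}$. Now (2) gives the claim. ∎

**Lemma 1.** *Let $k\le3$ and $t\in\{\tau,2\tau\}$. Let $x^1,\dots,x^k\in\{\pm1\}^n$ be linearly independent, and put $A=(\lambda\langle x^i,x^j\rangle/n)_{i,j}$. Let $B$ be positive definite with $\|B\|\le10$, and suppose the eigenvalues $\theta_1,\dots,\theta_k$ of $B^{-1}A$ are at most $10$. Then, uniformly in these data,*
$$\frac1n\ln\Pr[x^1,\dots,x^k\text{ accepted}]\le\sum_iJ(\theta_i)+\alpha\ln Z_t(B)+o(1).$$

**Proof.** Let $\Gamma$ be an $n\times k$ standard Gaussian matrix. Write $\Gamma=\sqrt n\,U\Lambda$, where $\Lambda=(\Gamma^T\Gamma/n)^{1/2}$. Then $U$ is a uniform orthonormal $k$-frame independent of $\Lambda$. The matrix with columns $\sqrt\lambda\,Ox^i$ has the same law as $\sqrt n\,UA^{1/2}$.

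The event $\mathcal G=\{\|\Lambda-I\|\le n^{-1/3}\}$ has probability at least $1/2$ for large $n$. On $\mathcal G$, each column $Y_i$ of $Y=\Gamma A^{1/2}$ is within $\sqrt\lambda\,n^{1/6}$ of the corresponding column of $\sqrt n\,UA^{1/2}$. By the independence of $U$ and $\Lambda$, the probability in the lemma is, for large $n$, at most $2\Pr[\mathcal F\cap\mathcal G]$, where
$$\mathcal F=\Bigl\{\sum_i\operatorname{dist}(Y_i,K)^2\le kbm+n^{4/5}\Bigr\}.$$

The rows of $Y$ are independent with law $N(0,A)$. Let $\Pr_B$ be the measure under which they instead have law $N(0,B)$. The density of the first measure relative to the second is
$$\exp\Bigl(\frac n2\Bigl[\operatorname{tr}\bigl(\Lambda^2(A^{1/2}B^{-1}A^{1/2}-I)\bigr)-\ln\det(B^{-1}A)\Bigr]\Bigr).$$
On $\mathcal G$ this equals $\exp(n\sum_iJ(\theta_i)+O(n^{2/3}))$, with an absolute implied constant.

It remains to bound $\Pr_B[\mathcal F]$. If $Y_i^{(j)}\in\mathbb R^4$ denotes the $j$-th block of $Y_i$, then
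$$\mathbf 1_{\mathcal F}\le e^{(kbm+n^{4/5})/(2t)}\prod_{j=1}^m\prod_{i=1}^k\sum_{p\in P}e^{-|Y_i^{(j)}-p|^2/(2t)} .$$
For $X\sim N(0,B)$ and $\xi\in\mathbb R^k$ we have
$$\mathbb E\,e^{-|X-\xi|^2/(2t)}=t^{k/2}\det(B+tI)^{-1/2}e^{-\xi^T(B+tI)^{-1}\xi/2}.$$
Applying this to the four rows of each block gives $\Pr_B[\mathcal F]\le e^{o(n)}Z_t(B)^m$. Finally, $\ln Z_t(B)$ is uniformly bounded, so we may replace $m$ by $\alpha n$. ∎

The two bounds by 10 hold with room to spare in every application below.

## 4. Pairs: proof of Proposition B

Replacing $y$ by $-y$ if necessary, assume $0<a\le0.19$. The matrix $A$ has eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues $2\lambda(1-a)$ and $2\lambda a$. Choose $B$ with the same eigenvectors and with eigenvalues $2g$ and $2h$. Put
$$\mu=\frac1{2g+t},\qquad\mu'=\frac1{2h+t},\qquad \omega=Q(\mu'-\mu).$$
For fixed $p\in P$, the quantity $\langle p,q\rangle/Q$ takes the values $1,\frac14,-\frac14,-1$ for respectively $1,4,4,1$ points $q\in P$. Hence
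$$\ln Z_t(B)=\frac bt+2\ln(t^2\mu\mu')+\ln10-Q\mu+L(\omega), \tag{3}$$
where
$$L(\omega)=\ln\bigl(1+4e^{-3\omega/8}+4e^{-5\omega/8}+e^{-\omega}\bigr).$$
By Lemma 1, it suffices to choose $g,h,t$ so that
$$\Pi:=H(a)+\Delta+J\bigl(\lambda(1-a)/g\bigr)+J(\lambda a/h)+\alpha\ln Z_t(B)\le0.0085 .$$

**Case $0<a\le0.09$.** Take $g=1$, $h=\lambda a$ and $t=2\tau$. Then (3) becomes
$$\ln Z_t(B)=\zeta-2\ln(1+100\lambda a)+L(\omega).$$
Here $\omega>29$, so $\alpha L(\omega)<0.0001$. Also $1\le\lambda(1-a)\le\lambda$, so $J(\lambda(1-a))\le J(\lambda)$. By (2),
$$\Pi\le H(a)-0.122\ln(1+125a)+0.0001 .$$
For every real $c$ we have $H(a)\le ca+\ln(1+e^{-c})$. The function
$$f_c(a)=ca+\ln(1+e^{-c})-0.122\ln(1+125a)$$
is convex in $a$, so its maximum on an interval is at an endpoint. Use $c=5$ on $[0,0.04]$ and $c=2.3$ on $[0.04,0.09]$. The endpoint values are
$$f_5(0)\approx0.0067,\qquad f_5(0.04)\approx-0.0119,$$
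$$f_{2.3}(0.04)\approx-0.0310,\qquad f_{2.3}(0.09)\approx-0.0031 .$$
Thus $\Pi<0.007$.

**Case $0.09\le a\le0.19$.** Take $g=0.72$, $h=0.28$ and $t=\tau$. Then $\omega\approx8.83918$, and the five terms in (3) give
$$\ln Z_t(B)\approx4.04178-18.03957+2.30259-5.72538+0.14969=-17.27089 .$$
In particular $\Delta+\alpha\ln Z_t(B)<-0.5174$. The remaining part of $\Pi$ is
$$F(a)=H(a)+J\bigl(\lambda(1-a)/0.72\bigr)+J(\lambda a/0.28).$$
This function is convex, because $F''(a)=\frac12\bigl(\frac1a-\frac1{1-a}\bigr)^2$. Its endpoint values are $F(0.09)\approx0.52058$ and $F(0.19)\approx0.52580$. Therefore $\Pi<0.5259-0.5174=0.0085$. ∎

## 5. Triples: proof of Proposition C

Write $r_i=(1+s_i)/3$. The hypothesis gives
$$s_1+s_2+s_3=0,\qquad -0.43\le s_i\le0.86 . \tag{4}$$
Apply Lemma 1 to $x,-y,z$ with $t=\tau$. Here $A=\lambda\sum_ir_iw_iw_i^T$, which is positive definite. We choose
$$B=\sum_{i=1}^3\frac{400+s_i}{400(3-s_i)}\,w_iw_i^T .$$

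### 5.1 The terms $J(\theta_i)$

Since the $w_i$ form a basis, the eigenvalues of $B^{-1}A$ are $\theta_i=\lambda\gamma(s_i)$, where
$$\gamma(s)=\frac{(1+s)(1-s/3)}{1+s/400}.$$
Put $\kappa=\frac23-\frac1{400}$. On the range in (4),
$$(1+\kappa s-s^2/3)(1+s/400)-(1+s)(1-s/3)=\frac{s^2(\kappa-s/3)}{400}\ge0 .$$
Thus $\gamma(s)\le1+\kappa s-s^2/3$. Also $\sum_i\ln(1+s_i/400)\le0$ by (4). It follows that
$$\sum_iJ(\theta_i)\le3J(\lambda)-\sum_i\Bigl[\frac\lambda6s_i^2+\frac12\ln(1+s_i)+\frac12\ln\Bigl(1-\frac{s_i}3\Bigr)\Bigr]. \tag{5}$$

### 5.2 The term $Z_\tau(B)$

Let $\mathbf 1=(1,1,1)^T$, and let $N=\mathbf{11}^T-2I$ be the matrix with columns $w_i$. Then
$$N\mathbf 1=\mathbf 1,\qquad N^2+\mathbf{11}^T=4I,\qquad\det N=4,\qquad N^{-1}=\tfrac12(\mathbf{11}^T-I).$$
Therefore
$$B+\tau I=\frac1{400}\,N\Bigl(\operatorname{diag}\Bigl(\frac{403}{3-s_i}\Bigr)+\mathbf{11}^T\Bigr)N,\qquad
\det(B+\tau I)=\frac{103\cdot403^2}{300^3\prod_i(1-s_i/3)} .$$

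Below, $\{i,j,k\}=\{1,2,3\}$. Given $p_1,p_2,p_3\in P$, put
$$c_i=\frac{\langle p_j,p_k\rangle}Q,\qquad C=\sum_ic_i,\qquad\sigma=\sum_is_ic_i,$$
$$a_i=\frac{p_j+p_k}2,\qquad v=\sum_is_ip_i .$$
By the rank-one inversion formula, the quadratic form in the definition of $Z_\tau(B)$ is
$$\mathcal Q=\frac{400}{403}\Bigl[\sum_i(3-s_i)|a_i|^2-\frac1{412}\Bigl|\sum_i(3-s_i)a_i\Bigr|^2\Bigr].$$
We have
$$|a_i|^2=\tfrac Q2(1+c_i),\qquad \sum_i(3-s_i)a_i=3\sum_ip_i+\tfrac12v,$$
$$\Bigl|\sum_ip_i\Bigr|^2=Q(3+2C),\qquad\Bigl\langle\sum_ip_i,v\Bigr\rangle=-Q\sigma .$$
Since $400Q/403=8.24$, we obtain the exact identity
$$-\tfrac12\mathcal Q=-12.27-6(1+C)+\beta\sigma+\frac{|v|^2}{400Q},\qquad \beta:=2.03 .$$
By Cauchy–Schwarz, the last term is at most $0.0075\sum_is_i^2$. Define
$$W(s)=\sum_{(p_1,p_2,p_3)\in P^3}e^{-6(1+C)+\beta\sigma}.$$
Substituting into the definition of $Z_\tau(B)$ gives
$$\ln Z_\tau(B)\le3\zeta-G+\sum_i\bigl[2\ln(1-s_i/3)+0.0075s_i^2\bigr]+\ln\frac{W(s)}{W(0)}, \tag{6}$$
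where
$$G=\ln\frac{1000}{W(0)}+2\ln\frac{103\cdot403^2}{303^3}+\Bigl(12.27-\frac{3Q}{2.02}\Bigr).$$

The 1000 triples in $P^3$ are classified as follows.

| $(c_i,c_j,c_k)$ | arrangements | triples per arrangement | $6(1+C)$ | $\sigma$ |
|---|---|---|---|---|
| $(1,-1,-1)$ | 3 | 10 | 0 | $2s_i$ |
| $(-1,\frac14,-\frac14)$ | 6 | 40 | 0 | $-s_i+(s_j-s_k)/4$ |
| $(-\frac14,-\frac14,-\frac14)$ | 1 | 120 | 1.5 | 0 |
| $(-\frac14,\frac14,\frac14)$ | 3 | 120 | 7.5 | $-s_i/2$ |
| $(1,-\frac14,-\frac14)$ | 3 | 40 | 9 | $5s_i/4$ |
| $(1,\frac14,\frac14)$ | 3 | 40 | 15 | $3s_i/4$ |
| $(1,1,1)$ | 1 | 10 | 24 | 0 |

In particular,
$$W(0)=270+120e^{-1.5}+360e^{-7.5}+120e^{-9}+120e^{-15}+10e^{-24}\approx296.9896 .$$
Hence $G\approx1.21406-1.01719-0.05941=0.13746$, and
$$\alpha G>0.00838 . \tag{7}$$

To bound $W(s)$, put $E(\xi)=e^\xi-1-\xi$ and
$$T(\xi)=\sum_iE(\xi s_i)=\sum_i(e^{\xi s_i}-1).$$
The function $T$ is convex with minimum $T(0)=0$. Comparing power series gives $\cosh(\xi/4)\le\frac{15}{16}+\frac1{16}\cosh\xi$. So the second row of the table contributes, for each $i$,
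$$80e^{-\beta s_i}\cosh\frac{\beta(s_j-s_k)}4\le75e^{-\beta s_i}+\tfrac52\bigl(e^{2\beta s_j}+e^{2\beta s_k}\bigr).$$
Summing all the rows, and using the monotonicity of $T$ on each side of $0$, we get
$$\begin{aligned}W(s)-W(0)&\le15T(2\beta)+75T(-\beta)+120e^{-7.5}T(-\beta/2)\\&\qquad+40e^{-9}T(5\beta/4)+40e^{-15}T(3\beta/4)\\&\le15.02\,\bigl(T(2\beta)+5T(-\beta)\bigr).\end{aligned}$$
Since $\ln \xi\le \xi-1$ and $15.02\,\alpha/W(0)<0.0031$, this yields
$$\alpha\ln\frac{W(s)}{W(0)}\le0.0031\sum_i\bigl(E(4.06s_i)+5E(-2.03s_i)\bigr). \tag{8}$$

### 5.3 Reduction to one variable

Define $\psi(s)=\psi_1(s)+\psi_2(s)+\psi_3(s)-0.2086s^2$, where
$$\begin{aligned}\psi_1(s)&=\tfrac12\bigl(s-\ln(1+s)\bigr)-\tfrac13\bigl((1+s)\ln(1+s)-s\bigr),\\
\psi_2(s)&=-0.378\bigl(\ln(1-s/3)+s/3\bigr),\\
\psi_3(s)&=0.0031\bigl(E(4.06s)+5E(-2.03s)\bigr).\end{aligned}$$
Note that
$$H(r)=\ln3-\tfrac13\sum_i(1+s_i)\ln(1+s_i),$$
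$$\tfrac12-2\alpha=0.378,\qquad\tfrac\lambda6-0.0075\alpha>0.2086 .$$
Terms linear in $s_i$ sum to zero. Combining Lemma 1 with (2) and (5)–(8) therefore gives
$$H(r)+3\Delta+\tfrac1n\ln\Pr[x,y,z\text{ accepted}]\le\ln3-0.00838+\sum_i\psi(s_i)+o(1).$$
The next lemma finishes the proof.

**Lemma 2.** *Under (4), $\psi(s_1)+\psi(s_2)+\psi(s_3)\le0$.*

**Proof.** We have $\psi(0)=\psi'(0)=0$ and
$$\begin{aligned}\psi''(s)={}&\frac1{2(1+s)^2}-\frac1{3(1+s)}+\frac{0.378}{(3-s)^2}-0.4172\\&+0.0031\bigl(4.06^2e^{4.06s}+5\cdot2.03^2e^{-2.03s}\bigr).\end{aligned}$$
This function is convex on $[-0.43,0.86]$. Indeed, its first two terms together have second derivative $(7-2s)/(3(1+s)^4)>0$, and each other term is convex. Hence
$$\chi(s)=\int_0^1(1-\xi)\,\psi''(\xi s)\,d\xi$$
is convex on the same interval, and $\psi(s)=s^2\chi(s)$ by Taylor's formula.

We have $\psi''(0)\approx-0.0936$ and $\psi''(0.43)\approx-0.0291$. So $\psi$ is concave on $[0,0.43]$, and $\chi(0)<-0.046$. We need four further evaluations.

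| $s$ | $\psi_1(s)\approx$ | $\psi_2(s)\approx$ | $\psi_3(s)\approx$ | $0.2086s^2\approx$ | upper bound on $\chi(s)$ |
|---|---|---|---|---|---|
| $-0.43$ | 0.029529 | 0.003548 | 0.010928 | 0.038570 | $0.0295$ |
| $0.215$ | 0.002923 | 0.001020 | 0.002898 | 0.009643 | $-0.060$ |
| $0.43$ | 0.009005 | 0.004299 | 0.013757 | 0.038570 | $-0.062$ |
| $0.86$ | 0.021621 | 0.019331 | 0.102140 | 0.154281 | $-0.015$ |

*Case 1: at most one $s_i$ is negative.* Then one of the numbers is $-t$ with $0\le t\le0.43$, and the other two are nonnegative with sum $t$. By concavity of $\psi$ on $[0,0.43]$,
$$\sum_i\psi(s_i)\le\psi(-t)+2\psi(t/2)=t^2\bigl[\chi(-t)+\tfrac12\chi(t/2)\bigr].$$
The bracket is convex in $t$. It is negative at $t=0$, and at $t=0.43$ it is at most $0.0295-0.030<0$. So it is negative throughout.

*Case 2: two of the $s_i$ are negative.* Write them as $-t_1,-t_2$, so that the third is $t=t_1+t_2$. By convexity, $\chi\le0.0295$ on $[-0.43,0]$. Also $t_1^2+t_2^2\le t\min(t,0.43)$. Hence
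$$\sum_i\psi(s_i)\le t^2\bigl[\chi(t)+0.0295\min(1,0.43/t)\bigr].$$
For $t\le0.43$, convexity gives $\chi(t)<-0.046$, so the bracket is negative. On $[0.43,0.86]$ the bracket is convex. Its endpoint values are at most $-0.062+0.0295<0$ and $-0.015+0.01475<0$, so it is negative there too. ∎

This proves Proposition C and completes the proof of the Theorem.

## References

[AB] E. Ackerman and O. Ben-Zwi, On sets of points that determine only acute angles, *European J. Combin.* 30 (2009), 908–910.

[BBGS] A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, Towers of function fields over non-prime finite fields, *Moscow Math. J.* 15 (2015), 1–29.

[B] D. Bevan, Sets of points determining only acute angles and some related colouring problems, *Electron. J. Combin.* 13 (2006), R12.

[EF] P. Erdős and Z. Füredi, The greatest angle among $n$ points in the $d$-dimensional Euclidean space, *Ann. Discrete Math.* 17 (1983), 275–283.

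[H] V. Harangi, Acute sets in Euclidean spaces, *SIAM J. Discrete Math.* 25 (2011), 1212–1229.

[K] J. Körner, On the extremal combinatorics of the Hamming space, *J. Combin. Theory Ser. A* 71 (1995), 112–126.

[R13] H. Randriambololona, (2,1)-separating systems beyond the probabilistic bound, *Israel J. Math.* 195 (2013), 171–186; arXiv:1010.5764.

[R16] H. Randriambololona, On metric convexity, the discrete Hahn-Banach theorem, separating systems and sets of points forming only acute angles, arXiv:1612.00313 (2016).
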